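\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hi}{S^{[2]}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RH}{Rp_*R\mathcal{H}om}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{nota}[thm]{Notation}

\title{\textbf{Anticanonical geometry of the Fano model of the blow-up of
$\pr^4$ in $8$ points, via pairs of points on a del Pezzo surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}

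\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a del Pezzo surface of degree one, and let $Y=M_{S,-K_S}$ be the
Fano fourfold of stable rank-two bundles on $S$ with $c_1=-K_S$ and $c_2=2$.
For general $S$, Xie showed with the help of {\tt Macaulay2} that the base
scheme of $|{-}K_Y|$ is a smooth rational curve, and that each anticanonical
divisor is invariant under the Bertini involution. We give short proofs which
need no computer and apply to every smooth $S$. They rest on a birational
morphism $\Hi\to Y$, through which the anticanonical map sends two points of
$S$ to the line joining their bianticanonical images in $\pr^3$.
\end{abstract}

\section{Introduction}

Apart from products of surfaces, few Fano fourfolds of large Picard number are
known; see \cite{Secci} for the current list and for recent work on their
anticanonical base loci. One family of Picard number $9$ comes from del Pezzo
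surfaces of degree one. Given such a surface $S$, let $Y\coloneqq M_{S,-K_S}$
be the moduli space of torsion-free sheaves of rank two with $c_1=-K_S$ and
$c_2=2$ which are semi-stable with respect to $-K_S$. Extending work of Mukai
\cite{Mukai}, Casagrande, Codogni and Fanelli \cite{CCF} showed that $Y$ is a
smooth Fano fourfold, related by flips to the blow-up of $\pr^4$ in $8$ points.
Its anticanonical system was then described by Xie \cite{Xie}. The purpose of
this paper is to give simpler proofs of the three theorems of \cite{Xie}.

\medskip
\noindent
{\bf A. The anticanonical system of $Y$.}
For general $S$, the base locus of $|{-}K_Y|$ contains the transform $R_Y$ of a
rational quintic curve through the $8$ points \cite[Cor.~7.6]{CCF}. By
\cite[Thm.~1.1]{Xie}, this curve is the whole base scheme. We prove this in a
form which needs no generality assumption.

\begin{thm}\label{mainbase}
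Let $S$ be any smooth del Pezzo surface of degree one. The base scheme $B$ of
$|{-}K_Y|$ is a reduced smooth curve, isomorphic to $|{-}K_S|\simeq\pr^1$. In
particular, for general $S$ one has $B=R_Y$ as schemes.
\end{thm}

\begin{cor}\label{mainsmooth}
A general member of $|{-}K_Y|$ is smooth.
\end{cor}

The proof in \cite{Xie} starts from a {\tt Macaulay2} computation of the base
ideal of the quintics in $\pr^4$ with $8$ triple points. It follows the base
locus through $36$ flips, and then rules out further components and embedded
points by comparing several facets of the effective cone of $Y$.

We work instead on the Hilbert scheme $\Hi$ of subschemes of length two. Every
bundle in $Y$ has a section, which vanishes on such a subscheme, and the
subscheme determines the bundle. This gives a birational morphism
$\pi\colon\Hi\to Y$, and we show that it identifies
\[
H^0(Y,\ol_Y(-K_Y))\simeq\textstyle\bigwedge^2H^0(S,\ol_S(-2K_S)).
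\]
Hence the base points come from the subschemes which $|{-}2K_S|$ fails to
separate. There is a pencil of them on each anticanonical curve of $S$, and
$\pi$ contracts each pencil to a point. The scheme structure of $B$ can also be
read on $\Hi$, because every tangent vector of $Y$ lifts to $\Hi$.

\medskip
\noindent
{\bf B. The Bertini involution of $Y$.}
The system $|{-}2K_S|$ presents $S$ as a double cover of a quadric cone in
$\pr^3$. The covering involution $\iota_S$ acts on $Y$ by
$\iota_Y([F])=[\iota_S^*F]$. The identification above gives at once the next
result, which is \cite[Thm.~1.3]{Xie} for general $S$.

\begin{thm}\label{maininv}
Each divisor in $|{-}K_Y|$ is invariant under $\iota_Y$.
\end{thm}

In \cite{Xie} this is proved by contradiction, using further computer
calculations and a description of $\iota_Y$ on an elliptic surface
$W_Y\subset Y$ (see Proposition \ref{surfaceW} for this surface). We neither
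use nor reprove that description, which is \cite[Prop.~1.4]{Xie}. Finally we
recover \cite[Thm.~1.5]{Xie}. The quadric found there by computer turns out to
be the Grassmannian of lines in $\pr^3$.

\begin{thm}\label{mainmap}
Let $\mu\colon\tilde Y\to Y$ be the blow-up of $B$, with exceptional divisor
$E$, and let $f\colon\tilde Y\to\pr^5$ be the morphism given by
$|\mu^*(-K_Y)-E|$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The image of $f$ is a smooth quadric $Q$, and $f\colon\tilde Y\to Q$ is
generically finite of degree $4$.
\item The morphism $E\to f(E)$ is finite and birational, and $\deg f(E)=4$.
\item The involution $\iota_Y$ lifts to an involution $\iota_{\tilde Y}$ which
fixes $E$ pointwise, and $f$ factors through $\tilde Y/\iota_{\tilde Y}$.
\item For general $S$, the strict transform of $W_Y$ is mapped onto a conic.
\end{enumerate}
\end{thm}

The tools are classical. The morphism $\pi$ is Serre's construction
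\cite[Sect.~5.1]{HL} carried out in a family, as in \cite{Lange}. The bundles
parametrised by $B$ are of the kind used by Lazarsfeld on K3 surfaces
\cite{Laz}. The map sending two points to the line joining them was used by
Beauville for quartic surfaces \cite{Beau}, and is studied for Hirzebruch
surfaces in \cite{ACP}. Pencils on the anticanonical curves of $S$ also appear
in the computation of the nef cone of $S^{[n]}$ in \cite[Sect.~5]{BHL}.

\medskip
\noindent
{\bf Plan.} Section \ref{prelim} lists the results that we quote; none is taken
from \cite{Xie}. In Section \ref{antican} we construct $\pi$ and prove Theorem
\ref{mainbase} and Corollary \ref{mainsmooth}. Section \ref{bertini} contains
the proofs of Theorems \ref{maininv} and \ref{mainmap}.

\section{Preliminaries}\label{prelim}

We work over $\C$. Throughout, $S$ is a smooth del Pezzo surface of degree one
and $A\coloneqq-K_S$. A tangent vector to a scheme is viewed as a morphism from
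$\Spec\C[\ep]$, where $\ep^2=0$.

\subsection{The surface $S$}

We refer to \cite[Sect.~8.3, 8.8.2]{Dol} for the following facts. The spaces
\[
U\coloneqq H^0(S,\ol_S(A)),\qquad V\coloneqq H^0(S,\ol_S(2A))
\]
have dimensions $2$ and $4$. As $A$ is ample and $A^2=1$, all members of $|A|$
are integral, and any two meet transversally in the unique base point $o$. In
particular, a subscheme of length two lies on at most one member. The system
$|2A|$ is base-point-free and defines a finite morphism $\phi\colon S\to\pr^3$,
of degree two onto a quadric cone, with covering involution $\iota_S$.

\begin{nota}\label{nota}
We fix $x\in V$ with $x(o)\neq0$. Given a basis $s,t$ of $U$, so that
$V=\langle s^2,st,t^2,x\rangle$, we set
\[
C\coloneqq\{t=0\},\qquad P\coloneqq\langle s^2,x\rangle,\qquad
Z(t,q)\coloneqq\{t=q=0\}\ \text{ for }q\in P\setminus\{0\}.
\]
\end{nota}

On $C$ the section $s$ vanishes only at $o$. Hence $P$ has no base point on
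$C$, and no non-zero $q\in P$ vanishes identically on $C$. The scheme $Z(t,q)$
therefore has length $2A\cdot A=2$.

\subsection{The Fano model $Y$}

\begin{prop}[\cite{CCF}, Prop.~1.2, Prop.~1.6]\label{fano}
The moduli space $Y$ is a smooth Fano fourfold, and the sheaves it parametrises
are locally free and stable.
\end{prop}

Since $c_1\cdot A=1$ is odd, stability and slope stability agree. So a rank-two
bundle $F$ with $c_1=A$ and $c_2=2$ belongs to $Y$ if and only if
\begin{equation}\label{stab}
\Hom(\ol_S(D),F)=0\quad\text{for every divisor $D$ with }D\cdot A\geq1.
\end{equation}
The next statement serves only to match our results with the objects $R_Y$ and
$W_Y$, which are defined in \cite{CCF} by means of $\pr^4$.

\begin{prop}[\cite{CCF}, Lem.~7.2, 7.4, 7.5, Cor.~7.6]\label{surfaceW}
Let $S$ be general. The curve $R_Y$ lies in the base locus of $|{-}K_Y|$. It is
a section of an elliptic fibration on a smooth surface $W_Y\subset Y$, the
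transform of a cubic scroll in $\pr^4$. If $\Gamma$ is a fibre, then
$-K_Y|_{W_Y}\sim R_Y+2\Gamma$.
\end{prop}

\subsection{The Hilbert scheme $\Hi$}

The Hilbert scheme $\Hi$ is a smooth irreducible projective fourfold. Let
$\mathcal Z\subset S\times\Hi$ be the universal subscheme, $\I$ its ideal
sheaf, and $p\colon S\times\Hi\to\Hi$ the projection. A divisor $D$ on $S$
gives a rank-two bundle $D^{[2]}\coloneqq p_*\ol_{\mathcal Z}(D)$, with fibre
$H^0(\ol_Z(D))$ at $Z$. It also gives a class $D_2\in\Pic(\Hi)$, additive in
$D$, by descending $\ol_S(D)\boxtimes\ol_S(D)$ to the symmetric product. With
$\delta\coloneqq-c_1(p_*\ol_{\mathcal Z})$, one has the standard formulas (see
\cite[Sect.~5]{EGL})
\begin{equation}\label{taut}
c_1(D^{[2]})=D_2-\delta,\qquad K_{\Hi}=(K_S)_2=-A_2.
\end{equation}

Let $M$ be either $Y$ or $\Hi$, the latter being viewed as the moduli space of
the sheaves $\I_Z(A)$. Every sheaf $G$ in $M$ is stable, so $\Hom(G,G)=\C$ and
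$\Ext^2(G,G)=\Hom(G,G(-A))^\vee=0$. There is a universal sheaf on $S\times M$,
and the tangent bundle of $M$ is the relative $\mathcal Ext^1$ of this sheaf
with itself \cite[Cor.~4.6.7, Thm.~10.2.1]{HL}. Consequently, if a flat family
$\G$ on $S\times\Hi$ defines a morphism $\gamma\colon\Hi\to M$, then
\begin{equation}\label{KS}
\gamma^*K_M=c_1\bigl(\RH(\G,\G)\bigr).
\end{equation}

\section{The anticanonical linear system of the Fano model $Y$}\label{antican}

\subsection{From the Hilbert scheme $\Hi$ to the Fano model $Y$}

\begin{lem}\label{serre}
\begin{enumerate}[label=\normalfont(\roman*)]
\item Let $[F]\in Y$. Then $h^0(F)=h^1(F)+1$. The zero scheme $Z$ of a non-zero
section of $F$ has length two, and there is a non-split exact sequence
\begin{equation}\label{ext}
0\to\ol_S\to F\to\I_Z(A)\to0.
\end{equation}
\item For each $Z\in\Hi$ there is, up to scalar, a unique non-split extension
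\eqref{ext}. Its middle term $F_Z$ belongs to $Y$, and $h^0(F_Z)\leq2$.
\item The map $\pi\colon\Hi\to Y$, $Z\mapsto[F_Z]$, is a surjective birational
morphism. The points of $\pi^{-1}([F])$ are the zero schemes of the non-zero
sections of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Riemann--Roch gives $\chi(F)=1$, and $h^2(F)=h^0(F(-2A))=0$ by Serre
duality and \eqref{stab}. Again by \eqref{stab}, a non-zero section cannot
vanish along a curve. Its zero scheme thus has length $c_2(F)=2$, and
\eqref{ext} is its Koszul sequence. This does not split, as $F$ is locally free.

(ii) By Serre duality, $\Ext^i(\I_Z(A),\ol_S)\simeq H^{2-i}(S,\I_Z)^\vee$. This
space has dimension one for $i=1$ and is zero otherwise, which gives the first
assertion. By the Cayley--Bacharach criterion \cite[Thm.~5.1.1]{HL}, some
extension is locally free provided that each section of $\ol_S(K_S+A)$ which
vanishes at a point of $Z$ vanishes on $Z$. These sections are constants, so
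$F_Z$ is locally free, and $Z$ is the zero scheme of its given section.

Suppose that $\ol_S(D)\to F_Z$ is non-zero and $D\cdot A\geq1$. This map cannot
factor through $\ol_S$, so it gives a non-zero section of $\I_Z(A-D)$. Since
$(A-D)\cdot A\leq0$, a non-zero section of $\ol_S(A-D)$ vanishes nowhere, a
contradiction. Thus $[F_Z]\in Y$. Moreover $h^0(F_Z)=1+h^0(\I_Z(A))\leq2$.

(iii) By the computation in (ii), $\RH(\I(A),\ol)\simeq N^{-1}[-1]$ for a line
bundle $N$ on $\Hi$, compatibly with base change. Hence
$\Ext^1(\I(A),p^*N)\simeq H^0(\ol_{\Hi})$, and the constant $1$ defines an
extension
\begin{equation}\label{univ}
0\to p^*N\to\F\to\I(A)\to0
\end{equation}
which is non-split on each $S\times\{Z\}$. The flat family $\F$ defines the
morphism $\pi$. Its surjectivity and the description of its fibres follow from
(i) and (ii). A general $Z$ lies on no member of $|A|$, so that $h^0(F_Z)=1$
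and $Z$ is the only point in its fibre. Therefore $\pi$ is birational.
\end{proof}

\begin{lem}\label{lift}
Every tangent vector of $Y$ is the image under $\pi$ of a tangent vector of
$\Hi$.
\end{lem}

\begin{proof}
A tangent vector at $[F]$ is given by a bundle $F_\ep$ on
$S_\ep\coloneqq S\times\Spec\C[\ep]$, which sits in an exact sequence
$0\to F\to F_\ep\to F\to0$. Since $h^0(F)>h^1(F)$, the connecting map
$H^0(F)\to H^1(F)$ has a kernel. So some non-zero section of $F$, with zero
scheme $Z$, extends to a section of $F_\ep$. The zero scheme $Z_\ep$ of the
extended section is locally defined by a lift of a regular sequence. Hence it
is flat over $\C[\ep]$, and is a tangent vector of $\Hi$ at $Z$.

As $H^1(S,\ol_S)=0$, one has $\det F_\ep\simeq\ol_{S_\ep}(A)$, and the Koszul
sequence reads
\[
0\to\ol_{S_\ep}\to F_\ep\to\I_{Z_\ep}(A)\to0.
\]
The pull-back of \eqref{univ} to $S_\ep$ is another extension with the same
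outer terms. By base change, $\Ext^1(\I_{Z_\ep}(A),\ol_{S_\ep})$ is a free
$\C[\ep]$-module of rank one. Both extensions are non-split modulo $\ep$, so
their classes differ by a unit. Their middle terms are then isomorphic, which
means that $\pi$ maps $Z_\ep$ to the given vector.
\end{proof}

\begin{prop}\label{wedge}
One has $\pi^*\ol_Y(-K_Y)\simeq\det(2A)^{[2]}$. The second exterior power of
the evaluation map $\mathrm{ev}\colon V\otimes\ol_{\Hi}\to(2A)^{[2]}$ induces
an isomorphism
\[
\textstyle\bigwedge^2V\simeq H^0(\Hi,\det(2A)^{[2]})\simeq H^0(Y,\ol_Y(-K_Y)).
\]
\end{prop}

\begin{proof}
The class $c(\G,\G')\coloneqq c_1(\RH(\G,\G'))$ is additive on exact sequences
in each argument, and $\pi^*K_Y=c(\F,\F)$ by \eqref{KS}. By \eqref{univ}, this
is the sum of the following four terms.
\begin{itemize}
\item $c(p^*N,p^*N)=0$, since the complex is $\ol_{\Hi}$.
\item $c(\I(A),p^*N)=0$, since the complex is $\ol_{\Hi}[-1]$.
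\item $c(\I(A),\I(A))=K_{\Hi}$, by \eqref{KS}.
\item $c(p^*N,\I(A))=c_1(U\otimes N^{-1})-c_1(A^{[2]}\otimes N^{-1})
=-c_1(A^{[2]})$. Here we use the sequence
$0\to\I(A)\to\ol(A)\to\ol_{\mathcal Z}(A)\to0$, the vanishing of
$H^i(S,\ol_S(A))$ for $i>0$, and the fact that $U$ and $A^{[2]}$ both have
rank two.
\end{itemize}
By \eqref{taut}, we obtain $\pi^*(-K_Y)=2A_2-\delta=c_1((2A)^{[2]})$.

As $\pi$ is birational and $Y$ is smooth, pull-back by $\pi$ preserves spaces
of global sections. Finally, over the complement of the diagonal in
$S\times S$, a section of $\det(2A)^{[2]}$ is a skew-symmetric section of
$\ol_S(2A)\boxtimes\ol_S(2A)$. It extends across the diagonal, which has
codimension two, and so comes from a unique element of
$\bigwedge^2V\subset V\otimes V$.
\end{proof}

\subsection{The base scheme}

Let $\Sigma\subset\Hi$ be the subscheme defined by the $2\times2$ minors of
$\mathrm{ev}$. By Proposition \ref{wedge},
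\begin{equation}\label{preimage}
\Sigma=\pi^{-1}(B)\quad\text{as schemes.}
\end{equation}
We now find the points and the tangent vectors of $\Sigma$, using Notation
\ref{nota}.

\begin{lem}\label{sigma}
\begin{enumerate}[label=\normalfont(\roman*)]
\item The points of $\Sigma$ are the subschemes $Z(t,q)$, where $s,t$ is a
basis of $U$ and $q\in P\setminus\{0\}$.
\item Let $q,q'$ be a basis of $P$. Every tangent vector of $\Sigma$ at
$Z=Z(t,q)$ has the form
\[
\{t-\ep as=q-\ep bq'=0\}\subset S_\ep\qquad\text{with }a,b\in\C.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The independent sections $st,t^2,q\in V$ vanish on $Z(t,q)$, so this is a
point of $\Sigma$. Conversely, let $Z\in\Sigma$. If $U\to H^0(\ol_Z(A))$ were
bijective, some $s\in U$ would be invertible on $Z$, and $sU\subset V$ would
map onto $H^0(\ol_Z(2A))$. This is excluded, so there is a basis $s,t$ of $U$
with $t|_Z=0$. Since $\mathrm{ev}$ has rank at most one at $Z$, some non-zero
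$q\in P$ vanishes on $Z$ as well. Then $Z\subset Z(t,q)$, and both have length
two.

(ii) Let $Z_\ep$ be a tangent vector of $\Sigma$ at $Z$. The section $q'$
vanishes at no point of $Z$, so it is part of a basis of the free
$\C[\ep]$-module $H^0(\ol_{Z_\ep}(2A))$. As the minors vanish, each element of
$V$ restricts on $Z_\ep$ to a $\C[\ep]$-multiple of $q'$. Since $q$ and $t$
vanish on $Z$, on $Z_\ep$ we can write
\[
q=\ep bq',\qquad st=\ep cq',\qquad t=\ep\alpha,
\]
with $b,c\in\C$ and $\alpha\in H^0(\ol_Z(A))$. By flatness, $s\alpha=cq'$ on
$Z$. We claim that $\alpha=as|_Z$ for some $a\in\C$.

If $o\notin Z$, then $s$ is invertible on $Z$, and $q'|_Z$ is a scalar multiple
of $s^2|_Z$ because $Z\in\Sigma$. Dividing by $s$ gives the claim. If $o\in Z$,
then $q$ is proportional to $s^2$. As $s,t$ are local coordinates at $o$ (after
trivialising $\ol_S(A)$), we get $\ol_Z=\C[s]/(s^2)$. Evaluating at $o$ shows
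that $c=0$. Thus $s\alpha=0$, and the claim holds again.

Hence $Z_\ep$ is contained in $\{t-\ep as=q-\ep bq'=0\}$. Both are flat
deformations of $Z$, so they are equal.
\end{proof}

Since $P$ has no base point on $C$, multiplication defines a surjection
$P\otimes\ol_S(A)\to\ol_C(3A)$. Its target is a line bundle on a Cartier
divisor, so its kernel
\[
F_C\coloneqq\Ker\bigl(P\otimes\ol_S(A)\to\ol_C(3A)\bigr)
\]
is locally free of rank two. It depends only on $C$, because $P|_C=V|_C$.

\begin{lem}\label{fibre}
The bundle $F_C$ belongs to $Y$, and the points of $\pi^{-1}([F_C])$ are the
subschemes $Z(t,q)$ with $q\in P\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $q,q'$ be a basis of $P$, and $Z=Z(t,q)$. The local sections of $F_C$ are
the tensors $q\otimes u+q'\otimes u'$ such that $qu+q'u'$ is divisible by $t$.
Consider the map $F_C\to\ol_S(A)$ given by $u'$. Its image is $\I_Z(A)$, since
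$q'$ is invertible near $Z$. Its kernel is generated by the global section
$q\otimes t$. We obtain a sequence \eqref{ext}, non-split as $F_C$ is locally
free. Hence $F_C\simeq F_Z$, and $q\otimes t$ has zero scheme $Z$. Since
$h^0(F_Z)\leq2$, all sections of $F_C$ lie in $P\otimes t$. We conclude by
Lemma \ref{serre}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainbase}]
Consider the morphism
\[
r\colon|A|\simeq\pr^1\to Y,\qquad C\mapsto\pi(C\cap\{x=0\})=[F_C].
\]
As $\pi$ is surjective, \eqref{preimage} and Lemmas \ref{sigma}(i) and
\ref{fibre} show that the support of $B$ is the image of $r$. Moreover $r$ is
injective: each $Z\in\pi^{-1}([F_C])$ lies on $C$, hence on no other member of
$|A|$. So $B$ is irreducible of dimension one.

Fix a basis $s,t$ of $U$, and let $C=\{t=0\}$. Identify
$\lambda\in\mathbb A^1$ with the curve $\{t-\lambda s=0\}\in|A|$, and consider
the morphism
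\[
g\colon\mathbb A^1\times|P|\to\Hi,\qquad(\lambda,[q])\mapsto Z(t-\lambda s,q).
\]
By Lemma \ref{fibre}, $\pi(g(\lambda,[q]))=r(\lambda)$.

Let $v$ be a tangent vector of $B$ at $[F_C]$. By Lemmas \ref{lift} and
\ref{fibre}, it lifts to a tangent vector $w$ of $\Hi$ at some point
$Z(t,q)=g(0,[q])$. By \eqref{preimage}, $w$ is tangent to $\Sigma$, so by Lemma
\ref{sigma}(ii) it lies in the image of the differential of $g$ at $(0,[q])$.
Therefore $v$ lies in the image of the differential of $r$ at $C$.

Thus all Zariski tangent spaces of the one-dimensional scheme $B$ have
dimension at most one. It follows that $B$ is smooth, in particular reduced,
and that the bijection $r\colon|A|\to B$ is an isomorphism. For general $S$,
the irreducible curve $B$ contains $R_Y$ by Proposition \ref{surfaceW}, so
$B=R_Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainsmooth}]
By Theorem \ref{mainbase}, for each $y\in B$ the differentials of the
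anticanonical sections span the conormal space of $B$ at $y$. So the members
singular at $y$ form a subspace of codimension $3$ in $|{-}K_Y|$. As
$\dim B=1$, a general member is smooth along $B$. It is smooth elsewhere by
Bertini's theorem.
\end{proof}

\section{The Bertini involution and the anticanonical map}\label{bertini}

\subsection{Action on the anticanonical system}

Let $Q\subset\pr^5$ be the Grassmannian of lines in $\pr^3$, a smooth quadric
in its Pl\"ucker embedding. For $Z\in\Hi\setminus\Sigma$, the elements of $V$
vanishing on $Z$ form a two-dimensional space. Hence there is a unique line
$\ell_Z\subset\pr^3$ such that $Z$ is a subscheme of $\phi^{-1}(\ell_Z)$. Its
Pl\"ucker coordinates are the $2\times2$ minors of $\mathrm{ev}$ at $Z$. So
Proposition \ref{wedge} says that the anticanonical map
$\psi\colon Y\setminus B\to\pr^5$ is given by
\begin{equation}\label{secant}
\psi([F_Z])=[\ell_Z]\in Q.
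\end{equation}

\begin{proof}[Proof of Theorem \ref{maininv}]
Pulling back \eqref{ext} by $\iota_S$ gives
$\iota_Y([F_Z])=[F_{\iota_S(Z)}]$. Since $\phi\circ\iota_S=\phi$, one has
$\ell_{\iota_S(Z)}=\ell_Z$. Thus $\psi\circ\iota_Y=\psi$ by \eqref{secant}.
Every member of $|{-}K_Y|$ is the closure of the pull-back of a hyperplane by
$\psi$, and is therefore invariant.
\end{proof}

\subsection{The resolved anticanonical map}

\begin{proof}[Proof of Theorem \ref{mainmap}]
By Theorem \ref{mainbase}, $f$ is a morphism extending $\psi$.

(i) For a general line $\ell$, the scheme $\phi^{-1}(\ell)$ consists of four
reduced points, forming two fibres of $\phi$. One has $\ell_Z=\ell$ exactly
when $Z$ consists of one point from each fibre, which leaves four choices. As
$\pi$ is birational, the assertion follows from \eqref{secant}.

(ii) Let $C=\{t=0\}$ and $y=[F_C]$. The anticanonical sections span the
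conormal space of $B$ at $y$. Hence $f$ embeds $\mu^{-1}(y)\simeq\pr^2$ as a
plane, whose equations are the three-dimensional space of sections vanishing on
all tangent vectors of $Y$ at $y$. By Lemmas \ref{lift} and \ref{fibre}, any
such vector lifts to a deformation $Z_\ep$ of some $Z\subset C$. On $Z_\ep$ the
section $t$ is a multiple of $\ep$, so $t^2$ vanishes. The space of equations
thus contains $t^2\wedge V$, and equals it by dimension. In other words,
$f(\mu^{-1}(y))$ is the set of lines contained in the plane
$\Pi_C\subset\pr^3$ defined by the linear form $t^2\in V$.

The planes $\Pi_C$ form a smooth conic in the dual of $\pr^3$, and they all
contain the vertex $\phi(o)$. So a line lies in at most two of them, and in at
most one if it avoids the vertex. This shows that $f|_E$ is finite and
generically injective, hence birational onto its image.

A general line in $Q$ is the pencil of lines through a general point
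$z\in\pr^3$ in a general plane through $z$. Exactly two planes $\Pi_C$ pass
through $z$, so this pencil meets the divisor $f(E)$ in two points. The
intersection is transversal by Kleiman's theorem. Thus
$f(E)\in|\ol_Q(2)|$ has degree $4$.

(iii) The involution $\iota_Y$ preserves the base scheme $B$, so it lifts to an
involution $\iota_{\tilde Y}$ preserving $E$. From $\psi\circ\iota_Y=\psi$ we
get $f\circ\iota_{\tilde Y}=f$, which gives the factorisation. Since $f|_E$ is
generically injective, $\iota_{\tilde Y}$ is the identity on $E$.

(iv) The strict transform $\tilde W_Y$ is isomorphic to $W_Y$, and
$(\mu^*(-K_Y)-E)|_{\tilde W_Y}\sim2\Gamma$ by Proposition \ref{surfaceW}. Hence
$f(\tilde W_Y)$ is a curve, and a general fibre $\Gamma$ is mapped to a point
$[\ell]$. By \eqref{secant}, every point of $\Gamma\setminus B$ is of the form
$\pi(Z)$ with $Z\subset\phi^{-1}(\ell)$.

Suppose that $\ell$ is not a ruling of the cone $\phi(S)$. Then
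$\phi^{-1}(\ell)$ is finite. The subschemes of length two supported in a finite
set form finitely many points and projective lines in $\Hi$. Their images
cannot cover $\Gamma\setminus B$, as $\Gamma$ has genus one. Therefore $\ell$
is a ruling, and $f(\tilde W_Y)$ is the conic in $Q$ which parametrises the
rulings.
\end{proof}

\end{document}
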